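\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathfrak H}
\newcommand{\OOO}{\mathscr O}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Hilbert modular threefold of discriminant 49]{On the equation of a Hilbert modular threefold of discriminant 49}
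\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Gunnells showed that the symmetric Hilbert modular threefold of the cubic field of discriminant $49$, with level the ramified prime, is an explicit hypersurface of degree $8$ in $\PP(1,1,1,1,2)$. We give a short proof that needs no resolution of the cusps, no exact dimension formula and no computer. We then deduce, also by hand, their description of the canonical model and their octic surface with $84$ singularities of type $A_2$.
\end{abstract}

\maketitle

\section{Introduction}

Write $K$ for the real subfield of the seventh cyclotomic field, $\OOO$ for its integers, and $p$ for its ramified prime. Let $X$ be the minimal compactification of $\Gamma(p)\backslash\HH^3$, where $\Gamma(p)$ is the kernel of $\SL_2(\OOO)\to\SL_2(\OOO/p)$. Let $X_{\Gal}$ be the quotient of $X$ by the cyclic permutation of the coordinates. Borisov and Gunnells \cite{BG} introduced Eisenstein series $F_0,F_1,F_2,F_4$ of parallel weight $1$ and $E_2$ of parallel weight $2$, and obtained the following results.

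\begin{enumerate}
\item These five series generate the ring $B$ of symmetric Hilbert modular forms of parallel weight for $\Gamma(p)$. Their relations are generated by an explicit polynomial $P$ of weight $8$, so $X_{\Gal}$ is the hypersurface $P=0$ in $\PP(1,1,1,1,2)$ (Theorem \ref{main} below).
\item The toroidal compactification $X_{ch}$ defined by convex hulls at the cusps is the canonical model of $X$ (Theorem \ref{canonical}).
\item The section $E_2=0$ of $X_{\Gal}$ is an octic in $\PP^3$ whose singular locus consists of $84$ points of type $A_2$ (Proposition \ref{octic}).
\end{enumerate}

Our main purpose is a simpler proof of (1). The only earlier proof we know is that of \cite{BG}. It resolves the cusps, computes exact dimensions using Kawamata vanishing and a list of elliptic points, finds $P$ by machine, and compares Poincar\'e series through the holomorphic Lefschetz formula. We use just one inequality, which comes from the volume of $X$: the ring $B$ grows no faster than a free module of rank four over $\CC[F_0,F_1,F_2,F_4]$. This forces a relation of weight at most $8$, and the initial terms of the five series determine it. The subring they generate then has rank four, so the same inequality shows that $B$ lies in its normalization. A short check of derivatives shows that the subring is normal. We go on to prove (2) and (3) without the machine computations used in \cite{BG}.

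The model for results like (1) is Hirzebruch's work on real quadratic fields \cite{hirz}; for recent work on Hilbert modular threefolds see \cite{logan}. The theta series we use are due to van der Geer and Hirzebruch \cite[Chapter 5]{ebeling}, and the invariant theory to Maschke, Edge, and Mallows and Sloane \cite{maschke,edge,MS}. The principle that equal multiplicities force integral dependence goes back to Rees \cite{rees}; we prove the elementary case we need. From \cite{BG} we take the idea of seeking $P$ among the invariants of $\SL_2(\FF_7)$, the use of explicit pluricanonical forms with the Nakai--Moishezon criterion, and the local description of the $84$ points. No result of \cite{BG} is assumed.

Section \ref{s:field} fixes notation. Section \ref{s:theta} identifies the $F_i$ with theta series and finds their initial terms. Section \ref{s:relation} derives the relation, and section \ref{s:symmetric} completes the proof of (1). Sections \ref{s:canonical} and \ref{s:octic}, which are independent of each other, prove (2) and (3).

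\section{The field and its modular forms}\label{s:field}

We begin with the standard facts that will be used. Put $\zeta=\exp(2\pi\ii/7)$ and $\eta_j=\zeta^j+\zeta^{-j}$. The conjugate units $\eta_1,\eta_2,\eta_3$ form a $\ZZ$-basis of $\OOO$, with sum $-1$ and product $1$. We have $p=(2-\eta_j)$, $p^3=(7)$ and $\OOO/p=\FF_7$, and the different is $p^2$. The field $K$ has narrow class number one, so its totally positive units are squares. The ring $\ZZ[\zeta]$ is a principal ideal domain, and $\zeta_K(-1)=-1/21$.

Let $M=\bigoplus M_k$ be the ring of Hilbert modular forms for $\Gamma(p)$, graded by parallel weight. The perfect group $G=\SL_2(\OOO)/\Gamma(p)=\SL_2(\FF_7)$ acts on $M$ by the slash operators. It is generated by
\[
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The cyclic permutation $\sigma$ of the coordinates $\tau=(\tau_1,\tau_2,\tau_3)\in\HH^3$ also acts on $M$. It commutes with $G$, because $\Gal(K/\QQ)$ acts trivially on $\OOO/p$. By definition $B=M^\sigma$.

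The theorem of Baily and Borel \cite{BB} says that $M$ is finitely generated and $X=\Proj M$. Hence $X_{\Gal}=\Proj B$. The leading term of the dimension formula, with Siegel's value for the volume, gives
\begin{equation}\label{volume}
\dim M_k=-\tfrac14\zeta_K(-1)\cdot|\PSL_2(\FF_7)|\cdot k^3+O(k^2)=2k^3+O(k^2)
\end{equation}
for even $k$; see \cite{shim,siegel} or \cite[Theorem II.3.5]{freitag}.

The remaining facts are needed only in the last two sections. An element of finite order in $\SL_2(\OOO)$ has trace $0$, $\pm1$, $\pm2$ or $\pm\eta_j$. So the stabilizers in $\PSL_2(\OOO)$ of points of $\HH^3$, which are finite cyclic groups, have order $1$, $2$, $3$ or $7$. Traces in $\Gamma(p)$ are congruent to $2$ modulo $p^2$, so $\Gamma(p)$ acts freely. Since $K$ has class number one and its units surject onto $\FF_7^\times$, the cusps of $X$ are $\infty$ and $T^jS\infty$ for $j\in\FF_7$.

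\section{Theta series}\label{s:theta}

Here we introduce the five forms, and find the action of $G$ on them and their first Fourier coefficients. For $\nu\in\OOO$ with real conjugates $\nu_1,\nu_2,\nu_3$ put
\[
q^\nu=\exp\bigl(2\pi\ii(\nu_1\tau_1+\nu_2\tau_2+\nu_3\tau_3)/7\bigr).
\]
Let $\chi$ be the quadratic character of $\QQ(\zeta)/K$ on ideals of $\OOO$, with $\chi(p)=0$.

\begin{definition}
For $i\in\{0,1,2,4\}$, and with $\nu$ running over totally positive integers, set
\[
F_i=\frac{\delta_{i0}}{14}+\sum_{\nu\equiv i\bmod p}\ \sum_{\mathfrak c\mid(\nu)}\chi(\mathfrak c)\,q^\nu,
\qquad
E_2=-\frac1{168}+\sum_{\nu\in p}\ \sum_{\mathfrak c\mid\nu p^{-1}}\Norm(\mathfrak c)\,q^\nu .
\]
We abbreviate
\[
(t,x,y,z)=(F_0,F_1,F_2,F_4),\qquad e=\tfrac67E_2,\qquad u=e+t^2 .
\]
\end{definition}

These are the series of \cite{BG}. Their coefficients are Galois invariant, so they are fixed by $\sigma$. The series $E_2$ is the classical Eisenstein series of weight $2$ for $\SL_2(\OOO)$, with constant term $\zeta_K(-1)/8$ \cite{freitag}. For the $F_i$ we use the theorem that the theta series
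\[
\theta_j=\sum_{\xi\in j+(1-\zeta)\ZZ[\zeta]}q^{\xi\bar\xi},\qquad j\in\FF_7,
\]
are modular forms of weight $1$ for $\Gamma(p)$ \cite[Chapter 5]{ebeling}.

\begin{proposition}\label{action}
We have $\theta_0=14t$, $\theta_{\pm1}=7x$, $\theta_{\pm3}=7y$ and $\theta_{\pm2}=7z$. Thus $t,x,y,z\in B_1$. The element $T$ multiplies these forms by $1,\zeta^3,\zeta^6,\zeta^5$ respectively. The element $\diag(\eta_1,\eta_1^{-1})$ fixes $t$ and permutes $x,y,z$ cyclically. Finally,
\[
\begin{pmatrix}t|S\\x|S\\y|S\\z|S\end{pmatrix}
=\frac{\ii}{\sqrt7}
\begin{pmatrix}1&1&1&1\\2&\eta_1&\eta_3&\eta_2\\2&\eta_3&\eta_2&\eta_1\\2&\eta_2&\eta_1&\eta_3\end{pmatrix}
\begin{pmatrix}t\\x\\y\\z\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
Since $\zeta_{\QQ(\zeta)}(s)=\zeta_K(s)L(s,\chi)$, the sum $\sum_{\mathfrak c\mid(\nu)}\chi(\mathfrak c)$ counts the ideals of $\ZZ[\zeta]$ of relative norm $(\nu)$. Such an ideal is principal, and totally positive units of $K$ are squares, so it has a generator $\xi$ with $\xi\bar\xi=\nu$. This generator is unique up to the $14$ roots of unity. Moreover $\xi\equiv j$ implies $\xi\bar\xi\equiv j^2$, and $\theta_j=\theta_{-j}$. This proves the first claim.

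Directly from the series, $\theta_j|T=\zeta^{3j^2}\theta_j$ and $\theta_j|\diag(\eta_1,\eta_1^{-1})=\theta_{2j}$. Under the pairing $\frac17\Tr_{\QQ(\zeta)/\QQ}(\xi\bar\xi')$ the dual of $(1-\zeta)\ZZ[\zeta]$ is $\ZZ[\zeta]$. Poisson summation therefore gives $\theta_j|S=\frac{\ii}{\sqrt7}\sum_{k\in\FF_7}\zeta^{jk}\theta_k$, which is the displayed formula.
\end{proof}

Put $r_j=q^{-\eta_j}$. Then $q^\nu$ is a Laurent monomial of degree $\Tr\nu$ in the independent variables $r_1,r_2,r_3$. By the \emph{initial term} of a form we mean the part of its Fourier expansion of lowest degree. Set
\begin{gather*}
m=r_1r_2r_3,\qquad s_1=r_1+r_2+r_3,\\
s_2=r_1r_2+r_2r_3+r_3r_1,\qquad s_3=r_1r_2^2+r_2r_3^2+r_3r_1^2 .
\end{gather*}

\begin{proposition}\label{initial}
The initial terms of $t,x,y,z,u$ are
\[
\tfrac1{14},\qquad m,\qquad m(s_3+2m),\qquad ms_2,\qquad m^2s_1,
\]
of degrees $0,3,6,5,7$ respectively.
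\end{proposition}

\begin{proof}
For $\xi=\sum_{i=0}^6n_i\zeta^i$ we have $\Tr_{K/\QQ}(\xi\bar\xi)=\frac12\sum_{i<j}(n_i-n_j)^2$. If $\xi\ne0$, this is at most $7$ only when $\pm\xi$ is a sum of one, two or three distinct powers of $\zeta$, or a difference of two. Up to roots of unity and conjugation, $\xi$ is then one of
\[
1,\qquad 1+\zeta,\qquad 1+\zeta+\zeta^2,\qquad \zeta+\zeta^2+\zeta^4,\qquad 1-\zeta .
\]
The values of $\xi\bar\xi$ are $1$, $2+\eta_1$, $3+2\eta_1+\eta_2$, $2$, $2-\eta_1$, and they give the monomials $m$, $mr_2r_3$, $mr_2r_3^2$, $m^2$, $m^2r_1$. The value $2$ is taken $28$ times, and each conjugate of the other values $14$ times. This gives the claims for $x,y,z$, and also $t=\frac1{14}+m^2s_1+\cdots$.

A totally positive $\nu\in p$ has trace divisible by $7$. If the trace is $7$, then $\Norm\nu\le(7/3)^3<14$, so $(\nu)=p$ and $q^\nu$ has coefficient $1$ in both $F_0$ and $E_2$. Hence $e=-\frac1{196}+\frac67m^2s_1+\cdots$. Now add $t^2=\frac1{196}+\frac17m^2s_1+\cdots$.
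\end{proof}

\begin{corollary}\label{independent}
The forms $t,x,y,z$ are algebraically independent.
\end{corollary}

\begin{proof}
The lexicographically largest monomials in the initial terms of $x,y,z$ have the linearly independent exponents $(1,1,1)$, $(3,1,2)$, $(2,2,1)$. So distinct monomials of the same weight in $t,x,y,z$ have distinct leading exponents.
\end{proof}

\section{The relation of weight eight}\label{s:relation}

We first show that a relation exists, and then compute it. Let $R$ be the polynomial ring $\CC[t,x,y,z]\subset B$, so that $\dim R_k\sim k^3/6$.

\begin{lemma}\label{growth}
\leavevmode
\begin{enumerate}
\item We have $\dim B_k\le 4\cdot k^3/6+O(k^2)$.
\item Let $g\in B_l$ with $l>0$. The relations among $t,x,y,z,g$ are generated by one irreducible weighted homogeneous polynomial $H_g$. If $n$ is its weight, then $\dim R[g]_k\sim(n/l)\cdot k^3/6$. In particular $n\le4l$.
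\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $t$ is injective, so \eqref{volume} holds for odd $k$ as well. Since $\sigma$ acts nontrivially on $X=\Proj M$, some $M_j$ contains an eigenvector $\varphi$ of $\sigma$ whose eigenvalue is a primitive cube root of unity. The subspaces $t^{2j}B_k$, $t^j\varphi B_k$, $\varphi^2B_k$ of $M_{k+2j}$ lie in different eigenspaces. Thus $3\dim B_k\le\dim M_{k+2j}$, which proves (1).

By (1), the forms $t,x,y,z,g$ are algebraically dependent. By Corollary \ref{independent} their relations form a homogeneous prime ideal of height one, which is principal. The Poincar\'e series of $R[g]$ is therefore $(1-Z^n)(1-Z^l)^{-1}(1-Z)^{-4}$, and (2) follows.
\end{proof}

Next we recall the invariants of $G$ in $R$. Put
\begin{gather*}
a=xyz,\qquad b=x^3z+y^3x+z^3y,\qquad c=x^3y^2+y^3z^2+z^3x^2,\\
d=x^5y+y^5z+z^5x,\qquad f=x^7+y^7+z^7 .
\end{gather*}
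The Molien series of either faithful four-dimensional representation of $G$ begins $1+Z^4+Z^6+3Z^8+\cdots$ \cite{edge,MS}. A basis of the invariants of degree at most $8$ is $1,I_4,I_6,I_4^2,I_8,J_8$, where \cite{maschke,MS}
\begin{align*}
I_4&=2t^4+6at+b,\\
I_6&=8t^6-20at^3-10bt^2-10ct-15a^2-d,\\
I_8&=t^8-2at^5+bt^4+2ct^3+(7a^2+d)t^2+2abt+ac,\\
J_8&=t^8+14at^5-7bt^4+14ct^3-7(a^2+d)t^2+(7ab+f)t .
\end{align*}

\begin{remark}
The invariance of these forms is easy to confirm in our coordinates. By Proposition \ref{action}, $G$ permutes up to sign the eight forms $\sqrt{-7}\,t$ and $\ell_j=t+\zeta^jx+\zeta^{2j}y+\zeta^{4j}z$, $j\in\FF_7$. For $n=1,\dots,8$ the average of $(\ell_j-t)^n$ over $j$ is
\[
0,\quad 0,\quad 6a,\quad 4b,\quad 10c,\quad 90a^2+6d,\quad 105ab+f,\quad 28b^2+224ac .
\]
So the power sums of the eight forms in degrees $4,6,8$ are $28I_4$, $-42I_6$ and $28(7I_4^2+56I_8+2J_8)$. By Newton's identities their product is $\sqrt{-7}\,J_8$.
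\end{remark}

\begin{proposition}\label{relation}
The relations among $t,x,y,z,e$ are generated by
\[
P=e^4-3I_4e^2-I_6e+Q,\qquad Q=2I_4^2-9I_8-2J_8 .
\]
\end{proposition}

Written out,
\begin{multline*}
Q=-3t^8+38at^5+13bt^4-46ct^3+(23a^2+5d)t^2\\
-2(4ab+f)t+2b^2-9ac,
\end{multline*}
so $P$ is the polynomial with $42$ terms of \cite[Proposition 6.7]{BG}.

\begin{proof}
By Lemma \ref{growth} the generator $H_e$ has weight at most $8$. The group $G$ multiplies it by a character, which is trivial because $G$ is perfect. Invariance under $-1\in G$ shows that the weight is even. Multiplying $H_e$ by a power of $e$, we get a nonzero relation
\[
H=\alpha_0e^4+\alpha_1I_4e^2+\alpha_2I_6e+\alpha_3I_4^2+\alpha_4I_8+\alpha_5J_8 .
\]

Substitute $e=u-t^2$ and expand $H$ in monomials in $t,x,y,z,u$. These monomials are fixed by $T$, so their initial terms have degree divisible by $7$. By Proposition \ref{initial}, the only ones for which this degree is less than $21$ are
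\[
t^8\ \ (\text{degree }0),\qquad t^6u\ \ (\text{degree }7),\qquad t^4u^2,\ t^5xyz,\ t^4x^3z\ \ (\text{degree }14).
\]
Up to constants the last three have initial terms $m^4s_1^2$, $m^3s_2(s_3+2m)$ and $m^4s_2$. These are linearly independent, since the second is not divisible by $m^4$ and the other two are not proportional. So all five monomials have coefficient zero in $H$.

The first three of these conditions say that
\[
H(1,0,0,0,e)=\alpha_0e^4+2\alpha_1e^2+8\alpha_2e+(4\alpha_3+\alpha_4+\alpha_5)
\]
is divisible by $(e+1)^3$. Having no cubic term, it equals
\[
\alpha_0(e+1)^3(e-3)=\alpha_0(e^4-6e^2-8e-3).
\]
Thus $\alpha_1=-3\alpha_0$, $\alpha_2=-\alpha_0$ and $4\alpha_3+\alpha_4+\alpha_5=-3\alpha_0$. The last two conditions are
\begin{align*}
6\alpha_1+20\alpha_2+24\alpha_3-2\alpha_4+14\alpha_5&=0,\\
\alpha_1+10\alpha_2+4\alpha_3+\alpha_4-7\alpha_5&=0 .
\end{align*}
Solving, we find $(\alpha_3,\alpha_4,\alpha_5)=\alpha_0(2,-9,-2)$, so $H=\alpha_0P$. Since $e$ does not divide $P$, we have $H=H_e$.
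\end{proof}

\section{The symmetric threefold}\label{s:symmetric}

It remains to show that the subring $A=R[e]$ is all of $B$.

\begin{lemma}\label{normal}
The ring $A$ is integrally closed.
\end{lemma}

\begin{proof}
By Serre's criterion it is enough to show that the singular locus of the hypersurface $P=0$ in $\CC^5$ has dimension at most $2$. This locus is a weighted cone, so it is enough to show that it meets $t=y=0$ only at the origin. On $t=y=0$ we have
\begin{align*}
P&=e^4-3x^3ze^2+xz^5e+2x^6z^2,\\
3z\,\partial_zP-x\,\partial_xP&=14xz^5e,\\
\partial_tP&=10x^2z^3e-2(x^7+z^7).
\end{align*}
Suppose all three vanish. The second gives $e=0$ or $xz=0$, and then the first gives both. The third now gives $x=z=0$.
\end{proof}

\begin{theorem}\label{main}
The ring $B$ is generated by $F_0,F_1,F_2,F_4,E_2$, and the ideal of relations is generated by $P$. Hence $X_{\Gal}$ is isomorphic to the hypersurface $P=0$ of degree $8$ in $\PP(1,1,1,1,2)$.
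\end{theorem}

\begin{proof}
By Lemma \ref{growth}(1), any five homogeneous elements of $B$ are linearly dependent over $R$. By Proposition \ref{relation}, $e$ has degree $4$ over $\Frac R$. Hence $B\subset\Frac A$.

Let $g\in B_l$ with $l>0$, and write the relation $H_g$ as
\[
h_0g^r+h_1g^{r-1}+\dots+h_r=0,\qquad h_i\in R,\quad h_0\ne0 .
\]
Its weight is $rl+\deg h_0$. Since $g$ has degree $r$ over $\Frac R$, the form $e$ has degree $4/r$ over $\Frac R[g]$. So $B$ contains the direct sum of the modules $e^iR[g]$ for $0\le i<4/r$. The two parts of Lemma \ref{growth} now give
\[
\frac4r\cdot\frac{rl+\deg h_0}{l}\le4 .
\]
Therefore $h_0$ is a constant, and $g$ is integral over $R$. By Lemma \ref{normal}, $g\in A$.
\end{proof}

\section{The canonical model}\label{s:canonical}

We now turn to $X_{ch}$. At the cusp $\infty$ the translations in $\Gamma(p)$ form the lattice $p$. Let $\Pi$ be the convex hull of its totally positive elements. The cones over the faces of $\Pi$, carried to the other cusps by $G$, define the toroidal compactification $\pi\colon X_{ch}\to X$. Let $D$ be its reduced boundary and $K_{ch}$ its canonical class.

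The variety $X_{ch}$ is smooth away from $D$, and along $D$ it is locally isomorphic to the toric variety of this fan. Consider the piecewise linear function that equals $1$ on $\partial\Pi$. It is $1$ on the primitive generator of every ray, at least $1$ on every totally positive lattice point, and strictly concave with respect to the fan. By the usual toric criteria \cite[\S11.4]{CLS}, these properties say that $K_{ch}$ is $\QQ$-Cartier, that $X_{ch}$ has canonical singularities, and that $K_{ch}$ is $\pi$-ample. In particular $X_{ch}$ is projective.

Since $P$ is monic in $e$, Theorem \ref{main} shows that $(t:x:y:z)$ is a finite morphism $X\to\PP^3$. Let $L$ be the pullback of the hyperplane class to $X_{ch}$. The form $d\tau_1\,d\tau_2\,d\tau_3$ has a simple pole along $D$, so $K_{ch}=2L-D$. Thus a modular form of weight $2n$ that vanishes to order at least $n$ along $D$ is a section of $nK_{ch}$.

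The forms in the next lemma are linear combinations of those in \cite[Propositions 8.1 and 8.2]{BG}. The point of $N$ is that it vanishes to higher order than required over $\infty$.

\begin{lemma}\label{sections}
The quadrics $2tx-z^2$, $2ty-x^2$, $2tz-y^2$ are sections of $K_{ch}$. The forms
\[
\Delta=I_4-2e^2=4t^2u-2u^2+6at+b,\qquad N=u^2-8at
\]
are sections of $2K_{ch}$.
\end{lemma}

\begin{proof}
Along the component of $D$ given by a vertex $v$ of $\Pi$, the order of $q^\nu$ is $\Tr(\nu v)/7$. For totally positive $\nu$ this is a positive integer. If moreover $\nu\in p$, it is at least $2$, because $\Tr(\nu v)\ge3\cdot49^{1/3}>7$. So over $\infty$ the forms $x,y,z$ vanish, and $u$ vanishes at least doubly. This gives the required orders over $\infty$.

The form $\Delta$ is $G$-invariant. The other four forms are eigenvectors of $T$, so we need only examine their transforms under $S$, again over $\infty$. The constant terms of $t|S$, $x|S$, $y|S$, $z|S$ are proportional to $1,2,2,2$, and the three quadrics vanish at this point. Put $w=x+y+z$. Modulo forms that vanish doubly, Proposition \ref{action} gives
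\begin{align*}
u|S&=e-\tfrac17(t+w)^2\equiv-\tfrac17(8t^2+2tw),\\
(at)|S&\equiv\tfrac1{49}(t+w)(8t^3-4t^2w)\equiv\tfrac1{49}(8t^4+4t^3w).
\end{align*}
Hence $N|S\equiv0$.
\end{proof}

The three quadrics have only eight common zeros in $\PP^3$, namely $(1:0:0:0)$ and the points $(1:2\zeta^j:2\zeta^{2j}:2\zeta^{4j})$. So they have finitely many common zeros outside $D$.

\begin{lemma}\label{curves}
If $C\not\subset D$ is an irreducible curve on $X_{ch}$, then $K_{ch}C>0$.
\end{lemma}

\begin{proof}
One of the three quadrics, say $\psi$, does not vanish identically on $C$, so $K_{ch}C\ge0$. Suppose that $K_{ch}C=0$. Then $\psi$, as a section of $K_{ch}$, has no zero on $C$. So on $C$ every section of $nK_{ch}$ is a constant multiple of $\psi^n$. Since $DC=2LC>0$, the curve meets $D$, and after applying $G$ we may assume that it does so over $\infty$.

Take a branch of $C$ at such a point, and divide all forms by powers of $t$ so that $t=1$. The function $s=\psi/2$ is nonconstant on the branch and vanishes at its center, as do $x,y,z,u$. On the branch,
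\begin{gather*}
x=\alpha s+\tfrac12z^2,\qquad y=\beta s+\tfrac12x^2,\qquad z=\gamma s+\tfrac12y^2,\\
4u-2u^2+6a+b=\lambda s^2,\qquad u^2-8a=\mu s^2,
\end{gather*}
for constants $\alpha,\beta,\gamma,\lambda,\mu$ with $(\alpha,\beta,\gamma)\ne0$. By the inverse function theorem the first four equations express $x,y,z,u$ as power series in $s$, with $x,y,z=O(s)$ and $u=O(s^2)$. The last equation then forces $\mu=0$, so that $8a=u^2=O(s^4)$. It follows that $\alpha\beta\gamma=0$ and that $u=\frac14\lambda s^2+O(s^4)$. Consequently $a$ is the square of a power series and has no term in $s^5$.

By cyclic symmetry we may assume that $\alpha=0$ and $\gamma\ne0$. Then $x=z^2/2$, $y=\beta s+z^4/8$ and $a=yz^3/2$. If $\beta\ne0$, the coefficient of $s^5$ in $a$ is $\frac34\beta^3\gamma^2\ne0$. If $\beta=0$, then $a=z^7/16$ has order $7$ in $s$ and is not a square. Both cases are impossible.
\end{proof}

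\begin{theorem}\label{canonical}
The variety $X_{ch}$ is the canonical model of $X$.
\end{theorem}

\begin{proof}
We know that the singularities are canonical. By the Nakai--Moishezon criterion \cite[Theorem 1.37]{KM}, it remains to show that $K_{ch}^{\dim V}V>0$ for every irreducible subvariety $V$ of positive dimension. For $V\subset D$ this follows from $\pi$-ampleness, and for the remaining curves it is Lemma \ref{curves}. On any other $V$, one of the three quadrics restricts to a nonzero section of $K_{ch}$. Its divisor on $V$ is not empty, since $K_{ch}$ is positive on the curves in $V$. The claim follows by induction on the dimension.
\end{proof}

\section{The octic and its $84$ singular points}\label{s:octic}

Finally we consider the octic $W\subset\PP^3$ given by $Q=0$. By Theorem \ref{main} it is the subscheme $E_2=0$ of $X_{\Gal}$. It contains no cusp, since $E_2$ is $G$-invariant and has nonzero constant term.

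\begin{lemma}\label{smooth}
The surface $W$ has no singular point on the plane $t=0$ or on the line $x=y=z$. In particular its singularities are isolated.
\end{lemma}

\begin{proof}
Let $b_1,b_2,b_3$ be the three monomials of $b$. On $t=0$ we have
\[
Q=2(b_1^2+b_2^2+b_3^2)-5(b_1b_2+b_2b_3+b_3b_1).
\]
This quadratic form is nondegenerate, and the $b_i$ are local coordinates wherever $xyz\ne0$. So $Q$ has no critical point there. If instead $t=y=0$, say, then $Q=2x^6z^2$ and $\partial_tQ=-2(x^7+z^7)$ have no common zero. A curve of singular points would meet the plane, so there is none.

On the line we have
\[
Q(t,1,1,1)=-3t^8+38t^5+39t^4-138t^3+38t^2-30t-9 .
\]
Modulo $5$, Euclid's algorithm for this polynomial and its derivative has the monic remainders
\[
t^5+4t^4+2t^2+2,\quad t^4+t^3+3t^2+t+2,\quad t^3+3t^2+4,\quad t^2+3t,\quad 1 .
\]
So the line meets $W$ in eight distinct points, which are therefore smooth.
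\end{proof}

\begin{proposition}\label{octic}
The singular locus of $W$ consists of exactly $84$ points, each of type $A_2$.
\end{proposition}

\begin{proof}
We find the points as in \cite{BG}. The stabilizer of $(\ii,\ii,\ii)$ in $\SL_2(\OOO)$ is $\{\pm1,\pm S\}$, and $\sigma$ fixes this point. So its image in $X_{\Gal}$ has a $G$-orbit of length $84$, and near this image $X_{\Gal}$ is $\HH^3/\langle\sigma\rangle$. The restriction of $E_2$ to the diagonal is a nonzero form of weight $6$ for $\SL_2(\ZZ)$, so it has a simple zero at $\ii$. With $\omega=\exp(2\pi\ii/3)$, the functions
\[
E_2,\qquad \tau_1+\omega\tau_2+\omega^2\tau_3,\qquad \tau_1+\omega^2\tau_2+\omega\tau_3
\]
are therefore local coordinates, and $\sigma$ multiplies them by $1,\omega^{\pm1},\omega^{\mp1}$. Thus $W$ has a singularity of type $A_2$ at each of the $84$ points.

Since the singularities are isolated, $W$ and two general linear combinations of the partial derivatives of $Q$ meet in $8\cdot7\cdot7=392$ points, counted with multiplicity. Every singular point counts at least twice. A point of type $A_2$ counts at least three times. Indeed, if $Q=v_1v_2+v_3^3$ locally, then the three equations lie in the ideal $\mathfrak j=(v_1,v_2,v_3^2)$ of colength $2$. They do not generate it, because $\mathfrak j$ needs three generators and $Q\in(v_1,v_2,v_3)\,\mathfrak j$. So there are at most $(392-3\cdot84)/2=70$ further singular points.

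The stabilizer in $\PSL_2(\FF_7)$ of a further singular point would thus have order at least $3$. This order is not divisible by $4$. Otherwise a subgroup of order $4$ would fix one of the one or three preimages of the point in $\Gamma(p)\backslash\HH^3$, whereas stabilizers there have order $1$, $2$, $3$ or $7$. So the point is fixed by an element of order $7$ or $3$. After applying $G$, we may assume that it is fixed by $T$ or by the cyclic permutation of $x,y,z$. All fixed points of these two transformations lie on the plane $t=0$ or on the line $x=y=z$. This contradicts Lemma \ref{smooth}.
\end{proof}

\end{document}
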